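\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{df}[thm]{Definition}

\def\bfk{\mathbf{k}}
\def\ui{\mathbf{i}}
\def\bbC{\mathbb{C}}
\def\bbD{\mathbb{D}}
\def\bbQ{\mathbb{Q}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\calQ{\mathcal{Q}}
\def\Ext{\mathrm{Ext}}
\def\Hom{\mathrm{Hom}}
\def\Res{\mathrm{Res}}
\def\wt{\widetilde}

\title{Self-extensions, non-simply-laced KLR algebras\\ and Hecke algebras of type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recently proved Kleshchev--Martin conjecture says that simple modules of
symmetric groups have no self-extensions in odd characteristic. We solve the
corresponding problem for cyclotomic KLR algebras in all finite and affine
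Cartan types, over any field. A multiple edge does not always produce a
self-extension. There is none in types $B_n$, $C_n$, $F_4$, $C_n^{(1)}$ and
$A_{2n-1}^{(2)}$ (the last two for $n\geqslant 3$), $F_4^{(1)}$ and $E_6^{(2)}$
when the highest weight is multiplicity free and supported on the short
vertices. These are the only non-simply-laced cases.

The proof restricts a self-extension to the vertices of the character polytope
of the module. This reduces the problem to a property of polytopes of type
$F_4^{(1)}$.

We also show that Iwahori--Hecke algebras of type $D_n$ with $q\ne\pm1$ have no
self-extensions in characteristic different from $2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $R^\Lambda=\bigoplus_\beta R^\Lambda(\beta)$ be the cyclotomic KLR algebra
over a field $\bfk$, associated with a symmetrizable Cartan matrix
$A=(a_{ij})_{i,j\in I}$ and a dominant weight $\Lambda$. We say that it has
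\emph{no self-extensions} if $\Ext^1_{R^\Lambda(\beta)}(L,L)=0$ for each $\beta$
and each simple module $L$. The weight $\Lambda$ is \emph{multiplicity free} if
$\langle h_i,\Lambda\rangle\leqslant 1$ for each $i$. Its \emph{support} is the
set of $i$ such that $\langle h_i,\Lambda\rangle\ne0$.

Group algebras of symmetric groups are cyclotomic KLR algebras of type $A$, see
\cite{BK}, \cite{Rou}. Kleshchev and Martin conjectured that they have no
self-extensions in odd characteristic. Special cases were obtained in \cite{KS}
and \cite{GKM}, and a proof was recently posted by Boehmler and Marczinzik
\cite{BM}. In \cite{BSW}, Brundan, Savage and Webster extend it as follows: in
type $A^{(1)}_{e-1}$ and positive level, $R^\Lambda$ has no self-extensions if
and only if $e\geqslant 3$ and $\Lambda$ is multiplicity free.

This raises the problem of finding all pairs $(A,\Lambda)$ without
self-extensions. The case $e=2$ suggests that a multiple edge is always an
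obstruction. This turns out to be false. Our main result is a complete answer
in finite and affine types. We use the labelling of \cite{Kac}.

\begin{thm}\label{thm-list}
Let $A$ be indecomposable of finite or affine type, and let $\Lambda$ have
non-empty support. Then $R^\Lambda$ has no self-extensions if and only if
$\Lambda$ is multiplicity free and one of the following holds.
\begin{itemize}
\item[$(a)$] The type is $A_n$, $D_n$, $E_n$, $A_n^{(1)}$ $(n\geqslant2)$,
$D_n^{(1)}$ or $E_n^{(1)}$.
\item[$(b)$] The type is $B_n$, $C_n$, $F_4$, $C_n^{(1)}$ $(n\geqslant 3)$,
$A_{2n-1}^{(2)}$ $(n\geqslant 3)$, $F_4^{(1)}$ or $E_6^{(2)}$, and the support
of $\Lambda$ consists of short vertices.
\end{itemize}
\end{thm}

We deduce it from a statement about arbitrary Cartan matrices. An edge
$\{i,j\}$ of the Dynkin diagram is \emph{simple} if $a_{ij}=a_{ji}=-1$.

\begin{df}
The pair $(A,\Lambda)$ is \emph{admissible} if there is a subset
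$I_0\subset I$ with the following properties.
\begin{itemize}
\item All edges inside $I_0$ are simple. The weight $\Lambda$ is multiplicity
free and its support lies in $I_0$.
\item Each connected component of $I\setminus I_0$ is a path
$j_1-j_2-\cdots-j_r$ with simple edges. It is joined to $I_0$ by exactly one
edge. This edge has the form $\{i,j_1\}$ with $a_{ij_1}=-2$ and $a_{j_1i}=-1$.
We call the component a \emph{tail} at $i$.
\item There is at most one tail at each vertex of $I_0$.
\end{itemize}
\end{df}

\begin{thm}\label{thm-main}
$(a)$ Let $A$ be indecomposable and let $\Lambda$ have non-empty support. If
$R^\Lambda$ has no self-extensions, then $(A,\Lambda)$ is admissible.

$(b)$ Let $(A,\Lambda)$ be admissible. Assume that each tail has at most three
vertices, or that $A$ is of type $B_n$. Then $R^\Lambda$ has no
self-extensions.
\end{thm}

The admissible pairs of finite or affine type are those listed in Theorem
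\ref{thm-list}, and all of them satisfy the assumption in $(b)$. So Theorem
\ref{thm-main} implies Theorem \ref{thm-list}. It also settles all symmetric
Cartan matrices. The only case that we do not decide is an admissible pair of
indefinite type having a tail with four or more vertices.

Let us outline the proof of $(b)$. As in \cite{BM} and \cite{BSW}, we study the
action of symmetric polynomials on a minimal counterexample. We use their
observation that only one colour $i$ can act non-trivially. They conclude by a
computation involving $i$ and one neighbour. This cannot work across a double
edge, because self-extensions of this kind do exist in type $B_2$. Instead, we
use all the edges through one vertex of the character polytope of Tingley and
Webster \cite{TW}. Each of them carries a smaller self-extension with the same
central character, and this restricts its direction. We show that no polytope
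of type $F_4^{(1)}$ involving both short simple roots has only such directions.

The polytopes also control extensions between a simple module and its twist by
an automorphism. Let $\zeta\in\bfk$ be a primitive $p$th root of unity. Let
$H_n$ be the Ariki--Koike algebra with parameter $q\in\bfk^\times$ and
cyclotomic relation $\prod_{s=1}^m(T_0^p-v_s^p)=0$, where
$v_s\in\bfk^\times$. It has an automorphism $\sigma$ that multiplies $T_0$ by
$\zeta$ and fixes $T_1,\dots,T_{n-1}$. The fixed subalgebra $H_n^\sigma$ is the
Hecke algebra of type $G(pm,p,n)$, see \cite{Ar}, \cite{Ros}.

\begin{thm}\label{thm-hecke}
Assume that $q\ne-1$, $q^p\ne1$ and that $v_1^p,\dots,v_m^p$ are distinct.
Then simple $H_n^\sigma$-modules have no self-extensions. In particular, this
holds for the Iwahori--Hecke algebra of type $D_n$ if $q\ne\pm1$ and
$\mathrm{char}\,\bfk\ne2$.
\end{thm}

Section \ref{sec-KLR} collects the facts that we need about KLR algebras. In
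Section \ref{sec-def} we follow central characters under restrictions and
reflections. Section \ref{sec-F4} is devoted to the type $F_4^{(1)}$. Theorem
\ref{thm-main} is proved in Section \ref{sec-class}, and Theorem
\ref{thm-hecke} in Section \ref{sec-hecke}.

\section{KLR algebras}\label{sec-KLR}

\subsection{The algebra $R(\beta)$}

Let $\mathfrak g$ be the Kac--Moody algebra of $A$, with positive part
$\mathfrak n$ and Weyl group $W$. We write $\alpha_i$, $h_i$ for the simple
roots and coroots, so that $a_{ij}=\langle h_i,\alpha_j\rangle$. Let $Q$ and
$Q^\vee$ be the root and coroot lattices. For $K\subset I$ set
$Q_K^+=\sum_{i\in K}\bbZ_{\geqslant0}\alpha_i$, and put $Q^+=Q_I^+$. Denote by
$\beta_i$ the coefficient of $\alpha_i$ in $\beta\in Q$. Fix an invariant form
with $(\alpha_i,\alpha_i)\in2\bbZ_{>0}$.

Set $\calQ_{ii}=0$. For $i\ne j$ choose a polynomial
$\calQ_{ij}(u,v)=\calQ_{ji}(v,u)$ in which $u^{-a_{ij}}$ has a nonzero
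coefficient. We require it to be homogeneous of degree $-2(\alpha_i,\alpha_j)$,
where $\deg u=(\alpha_i,\alpha_i)$ and $\deg v=(\alpha_j,\alpha_j)$. Our results
hold for each such choice.

Let $\beta\in Q^+$ have height $n$. The algebra $R(\beta)$ is generated by
orthogonal idempotents $e(\ui)$ with sum $1$, indexed by the words
$\ui\in I^n$ of weight $\beta$, and by elements $x_1,\dots,x_n$,
$\tau_1,\dots,\tau_{n-1}$. The $x_r$ commute with each other and with the
$e(\ui)$. The other relations are
\begin{gather*}
\tau_re(\ui)=e(s_r\ui)\tau_r,\qquad
\tau_r\tau_t=\tau_t\tau_r\quad\mbox{if }|r-t|>1,\\
(\tau_rx_t-x_{s_r(t)}\tau_r)e(\ui)
=\delta_{i_r,i_{r+1}}(\delta_{t,r+1}-\delta_{t,r})e(\ui),\\
\tau_r^2e(\ui)=\calQ_{i_ri_{r+1}}(x_r,x_{r+1})e(\ui),\\
(\tau_{r+1}\tau_r\tau_{r+1}-\tau_r\tau_{r+1}\tau_r)e(\ui)=\delta_{i_r,i_{r+2}}
\frac{\calQ_{i_ri_{r+1}}(x_r,x_{r+1})-\calQ_{i_ri_{r+1}}(x_{r+2},x_{r+1})}
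{x_r-x_{r+2}}e(\ui).
\end{gather*}
It is graded, with $\deg x_re(\ui)=(\alpha_{i_r},\alpha_{i_r})$ and
$\deg\tau_re(\ui)=-(\alpha_{i_r},\alpha_{i_{r+1}})$. Rescaling the
$\tau_re(\ui)$, we assume that $\calQ_{ij}=1$ when $a_{ij}=0$.

The following facts can be found in \cite{KL1}, \cite{KL2}. By a simple
$R(\beta)$-module we mean a graded one, taken up to shift. It is finite
dimensional and absolutely simple, also as an ungraded module. We call $\beta$
its weight. The coefficients of the polynomials
$$
P_i(t)=\sum_\ui\ \prod_{r:\,i_r=i}(t-x_r)\,e(\ui),\qquad i\in I,
$$
are central. The algebra $R(n\alpha_i)$ is a matrix algebra over the polynomial
ring generated by the coefficients of $P_i$. It has a unique simple module
$L(i^n)$, and $x_1^{n-1}$ is nonzero on it.

A \emph{word of} a module $M$ is a word $\ui$ such that $e(\ui)M\ne0$. The
words of an induced module $M\circ N$ are the shuffles of the words of $M$ and
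$N$. Let $\varepsilon_i(M)$ (resp.\ $\varepsilon^*_i(M)$) be the largest $n$
such that a word of $M$ ends (resp.\ begins) with $i^n$. The automorphism that
reverses the words and sends $x_r\mapsto x_{n+1-r}$,
$\tau_r\mapsto-\tau_{n-r}$ will be called the \emph{reversal}. It fixes each
$P_i$ and exchanges $\varepsilon_i$ with $\varepsilon_i^*$.

\subsection{Cyclotomic quotients}

The algebra $R^\Lambda(\beta)$ is the quotient of $R(\beta)$ by the elements
$x_1^{\langle h_{i_1},\Lambda\rangle}e(\ui)$. It is finite dimensional and
graded, so its simple modules are gradable. Let $E_i$ be the $i$-restriction
functor, $F_i$ its left adjoint, and $E_i^{(n)}$, $F_i^{(n)}$ their divided
powers.

We also need a deformed version. Put $\bbD=\bfk[\hbar]/(\hbar^2)$ with
$\deg\hbar>0$. Given monic homogeneous polynomials $a_i\in\bbD[t]$ of degree
$\langle h_i,\Lambda\rangle$ in $t$, consider the quotient of
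$R(\beta)\otimes\bbD$ by the elements $a_{i_1}(x_1)e(\ui)$. The functors $E_i$,
$F_i$ are defined for these algebras too. They are $\bbD$-linear, and on modules
killed by $\hbar$ they agree with the previous ones. The following is proved in
\cite[Thm.~4.5, Thm.~6.2]{KK}.

\begin{prop}\label{prop-KK}
$(a)$ The functors $E_i$, $F_i$ are exact, over $\bfk$ and over $\bbD$.

$(b)$ They make the complexified Grothendieck group of finite dimensional
$R^\Lambda$-modules into the simple $\mathfrak g$-module $V(\Lambda)$. The
$R^\Lambda(\beta)$-modules give the weight space of weight $\Lambda-\beta$.
\qed
\end{prop}

\begin{lem}\label{lem-string}
Let $Y$ be a simple $R^\Lambda(\beta)$-module with $E_iY=0$. Set
$f=\langle h_i,\Lambda-\beta\rangle$. Then $Z=F_i^{(f)}Y$ is simple,
$\varepsilon_i(Z)=f$, and the unit $Y\to E_i^{(f)}Z$ is invertible.
\end{lem}
\begin{proof}
The class $[Y]$ is a highest weight vector of weight $f$ for
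$\mathfrak{sl}_2$. So $[E_i^{(f)}Z]=[Y]$ and $E_i^{f+1}Z=0$. The unit is
nonzero, hence invertible. The operator $e_i^f$ is injective on vectors of
$h_i$-weight $-f$. Thus $E_i^{(f)}$ kills no composition factor of $Z$, and $Z$
is simple.
\end{proof}

\subsection{The polytope of a simple module}

For an $R(\beta)$-module $M$, let $\Res_\gamma M$ be its restriction to
$R(\beta-\gamma)\otimes R(\gamma)$. Set
$$
\Sigma(M)=\{\gamma\in Q^+;\ \Res_\gamma M\ne0\}.
$$
This is the set of weights of the final segments of the words of $M$. Let
$\Pi(M)$ be its convex hull. It has $0$ as a vertex. Up to the map
$\gamma\mapsto\beta-\gamma$, it is the character polytope of \cite{TW}. The next
lemma is a form of the unmixing argument used there.

\begin{lem}\label{lem-vertex}
Let $L$ be simple and let $\gamma$ be a vertex of $\Pi(L)$. Then
$\Res_\gamma L=L_1\boxtimes L_2$ with $L_1$, $L_2$ simple. We have
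$\Res_\gamma(L_1\circ L_2)=L_1\boxtimes L_2$, and $L$ is the unique simple
quotient of $L_1\circ L_2$.
\end{lem}
\begin{proof}
Choose a simple submodule $L_1\boxtimes L_2$ of $\Res_\gamma L$. Then $L$ is a
quotient of $L_1\circ L_2$. A non-trivial shuffle contributing to
$\Res_\gamma(L_1\circ L_2)$ exchanges a final segment of a word of $L_1$ with
an initial segment of a word of $L_2$, both of the same weight $\eta\ne0$. This
would give $\gamma\pm\eta\in\Sigma(L)$, which is impossible for a vertex. So
$\Res_\gamma(L_1\circ L_2)=L_1\boxtimes L_2$. This simple module generates
$L_1\circ L_2$, hence $\Res_\gamma$ kills each proper submodule. The statement
follows.
\end{proof}

We call $L_1$ and $L_2$ the \emph{left} and \emph{right factors} of $L$ at
$\gamma$. Note that $\Sigma(L_2)\subset\Sigma(L)$.

\begin{lem}\label{lem-K}
Let $L$ be simple and $K\subset I$. There is a vertex
$\gamma_K(L)\in Q_K^+$ of $\Pi(L)$ whose factors $L_1$, $M$ satisfy
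$$
\Sigma(M)=\Sigma(L)\cap Q_K^+=\Sigma(L_1\circ M)\cap Q_K^+,
\qquad \varepsilon_i(L_1)=0\quad\forall i\in K.
$$
In particular, $\Pi(M)$ is a face of $\Pi(L)$ containing $0$.
\end{lem}
\begin{proof}
The convex hull of $\Sigma(L)\cap Q_K^+$ is a face of $\Pi(L)$. Take a vertex
of this face of maximal height. By maximality, no word of $L_1$ ends with a
letter in $K$. Hence $\Sigma(L_1\circ M)\cap Q_K^+\subset\Sigma(M)$. The
inclusions $\Sigma(M)\subset\Sigma(L)\subset\Sigma(L_1\circ M)$ are clear.
\end{proof}

For $K=\{i\}$ we get the vertex $\varepsilon_i(L)\alpha_i$.

\section{Deformations}\label{sec-def}

\subsection{Central characters}

Let $L$ be a simple $R(\beta)$-module and $d\in\bbZ$. Give $\hbar$ the degree
$d$. A \emph{deformation} of $L$ of degree $d$ is a graded
$R(\beta)\otimes\bbD$-module $\wt L$, free over $\bbD$, such that
$\wt L/\hbar\wt L=L$. This is the same as a homogeneous self-extension of $L$,
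where $\hbar$ is the composition $\wt L\to L\to\wt L$. It is \emph{trivial} if
the extension splits. The space $\Ext^1_{R^\Lambda(\beta)}(L,L)$ is graded. So
it vanishes if each deformation of $L$ that is an $R^\Lambda(\beta)$-module is
trivial.

The ring of $R(\beta)\otimes\bbD$-endomorphisms of $\wt L$ is $\bbD$. Therefore
$P_i(t)$ acts on $\wt L$ by a homogeneous polynomial
$$
P_i(\wt L;t)=t^{\beta_i}\big(1+c_i\,\hbar\,t^{-d/(\alpha_i,\alpha_i)}\big)
\in\bbD[t].
$$
Here $c_i\in\bfk$, and $c_i=0$ unless $d$ is a positive multiple of
$(\alpha_i,\alpha_i)$. In affine type $A$ these are the scalars considered in
\cite{BSW}. We set
$$
c(\wt L)=\sum_{i\in I}c_ih_i\in\bfk\otimes Q^\vee.
$$
By the description of $R(n\alpha_i)$ above, a deformation of $L(i^n)$ is
trivial if and only if $c_i=0$.

\begin{lem}\label{lem-res}
Let $\wt L$ be a deformation of $L$, and let $L_1$, $L_2$ be the factors of $L$
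at a vertex $\gamma$.

$(a)$ We have $\Res_\gamma\wt L\simeq\wt L_1\otimes_\bbD\wt L_2$ for some
deformations $\wt L_1$, $\wt L_2$ of the same degree as $\wt L$. Moreover,
$c(\wt L)=c(\wt L_1)+c(\wt L_2)$.

$(b)$ If $\wt L$ is an $R^\Lambda$-module, then so is $\wt L_1$.

$(c)$ If $\wt L_1$ and $\wt L_2$ are trivial, then so is $\wt L$.
\end{lem}
\begin{proof}
By the K\"unneth formula, the space of self-extensions of $L_1\boxtimes L_2$ is
$\Ext^1(L_1,L_1)\oplus\Ext^1(L_2,L_2)$. Also, $P_i$ acts on $\Res_\gamma\wt L$ as
$P_i\otimes P_i$. This gives $(a)$. As an $R(\beta-\gamma)$-module,
$\Res_\gamma\wt L$ is a sum of copies of $\wt L_1$. This gives $(b)$.

In case $(c)$, choose a complement $L_1\boxtimes L_2$ to
$\hbar\,\Res_\gamma\wt L$ and let $N$ be the submodule of $\wt L$ that it
generates. Then $N$ surjects onto $L$. It is a quotient of $L_1\circ L_2$, so
$\Res_\gamma N$ is simple. Thus $N$ does not contain $\hbar\wt L$, and the
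extension splits.
\end{proof}

Let $\chi_i(t)=P_i(\wt L_2;t)$, where $\wt L_2$ is taken at the vertex
$\varepsilon_i(L)\alpha_i$. This is a monic polynomial of degree
$\varepsilon_i(L)$. Using the reversal, we define in the same way a monic
polynomial $\chi_i^*(t)$ of degree $\varepsilon_i^*(L)$.

\begin{lem}\label{lem-chi}
For each word $\ui=(i_1,\dots,i_n)$, the elements $\chi_{i_n}(x_n)e(\ui)$ and
$\chi^*_{i_1}(x_1)e(\ui)$ kill $\wt L$.
\end{lem}
\begin{proof}
By reversal it is enough to treat the first element. Put $i=i_n$ and take the
factors at $\varepsilon_i(L)\alpha_i$. The module $\wt L$ is generated by
$\wt L_1\otimes_\bbD\wt L_2$. Since $\varepsilon_i(L_1)=0$, the space
$e(\ui)\wt L$ is obtained from $\wt L_1\otimes_\bbD\wt L_2$ by shuffles that do
not involve $\tau_{n-1}$. They commute with $x_n$. On
$\wt L_1\otimes_\bbD\wt L_2$, the operator $\chi_i(t)$ is a product containing
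the factor $t-x_n$, so $\chi_i(x_n)$ acts by zero.
\end{proof}

\subsection{Reflections}

The module $T_lY$ below is the Saito reflection of $Y$, see \cite{Sa},
\cite{TW}. Part $(b)$ is a version of the compatibility between reflections and
semicuspidal modules in \cite{TW}. Part $(c)$ plays the role of the bubble
computation in \cite{BSW}. Consider the polynomial with central coefficients
$$
G_l(t)=\sum_\ui\ \prod_{r:\,i_r\ne l}\calQ_{l\,i_r}(t,x_r)\,e(\ui).
$$
It has degree $2\beta_l-\langle h_l,\beta\rangle$ and its leading coefficient is
in $\bfk^\times$.

\begin{prop}\label{prop-refl}
Let $Y$ be a simple $R(\beta)$-module with $\varepsilon_l(Y)=0$. There is a
simple $R(s_l\beta)$-module $T_lY$ with the following properties.

$(a)$ If $\varepsilon_l^*(Y)=\langle h_l,\beta\rangle=0$, then $T_lY=Y$.

$(b)$ For each $\gamma\in\Sigma(T_lY)$ there is $r\geqslant0$ such that
$s_l\gamma+r\alpha_l\in\Sigma(Y)$.

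$(c)$ For each deformation $\wt Y$ of $Y$ of degree $d>0$, there is a
deformation $\wt Y'$ of $T_lY$ of degree $d$ such that
$$
P_j(\wt Y';t)=P_j(\wt Y;t)\quad\forall j\ne l,\qquad
P_l(\wt Y;t)\,P_l(\wt Y';t)\in\bfk^\times G_l(\wt Y;t).
$$
\end{prop}
\begin{proof}
Choose $\Lambda'$ with $\langle h_j,\Lambda'\rangle=\varepsilon_j^*(Y)$ for all
$j$. By Lemma \ref{lem-chi}, applied to the trivial deformation, $Y$ is an
$R^{\Lambda'}$-module. Put $a=\varepsilon_l^*(Y)$ and
$f=a-\langle h_l,\beta\rangle$. Let $Z=F_l^{(f)}Y$ be the simple
$R^{\Lambda'}$-module of Lemma \ref{lem-string}. We have
$\varepsilon_l^*(Z)\geqslant a$ because $E_l^{(f)}Z=Y$, and
$\varepsilon_l^*(Z)\leqslant a$ by the cyclotomic relation. By the reversed form
of Lemma \ref{lem-K}, the restriction of $Z$ to
$R(a\alpha_l)\otimes R(s_l\beta)$ is simple. We write it as
$L(l^a)\boxtimes T_lY$. Part $(a)$ is then clear.

Let us prove $(b)$. A weight $\gamma$ is in $\Sigma(Y)$ if and only if
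$U(\mathfrak n)_\gamma[Y]\ne0$ in $V(\Lambda')$, and similarly for $Z$. We have
$[Z]=\pm\dot s_l[Y]$, where $\dot s_l$ is the usual lift of $s_l$. Take
$\gamma\in\Sigma(T_lY)\subset\Sigma(Z)$ and $u\in U(\mathfrak n)_\gamma$ with
$u[Z]\ne0$. Then $(\dot s_l^{-1}u\dot s_l)[Y]\ne0$. The Lie algebra
$\dot s_l^{-1}\mathfrak n\dot s_l$ is the sum of $\bbC f_l$ and a subalgebra of
$\mathfrak n$. By the PBW theorem,
$$
\dot s_l^{-1}u\dot s_l=\sum_{r\geqslant0}f_l^ru_r,\qquad
u_r\in U(\mathfrak n)_{s_l\gamma+r\alpha_l}.
$$
One of the vectors $u_r[Y]$ is nonzero. This proves $(b)$.

Now we prove $(c)$. By Lemma \ref{lem-chi}, $\wt Y$ is a module over the
cyclotomic quotient over $\bbD$ defined by its own polynomials $\chi_j^*$. Put
$\wt Z=F_l^{(f)}\wt Y$. By exactness, $\wt Z$ is a deformation of $Z$ and the
unit $\wt Y\to E_l^{(f)}\wt Z$ is invertible. Let $\wt Y'$ be the deformation of
$T_lY$ obtained from $\wt Z$ by the reversed form of Lemma \ref{lem-res}. Write
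$\chi$, $\chi^*$, $P$, $G$ for the polynomials $\chi_l$, $\chi_l^*$, $P_l$, $G_l$
of $\wt Z$. The polynomials $G_l$ and $P_j$, $j\ne l$, are the same for $\wt Y$,
$\wt Z$, $\wt Y'$. Moreover,
\begin{equation}\label{eq-P}
P=P_l(\wt Y;t)\,\chi=\chi^*\,P_l(\wt Y';t).
\end{equation}

We claim that $P^2$ divides $\chi\chi^*G$. Let $n$ be the height of the weight
of $Z$. Define $\varphi_r$ by
$$
\varphi_re(\ui)=
\begin{cases}
(\tau_r(x_r-x_{r+1})+1)e(\ui)&\mbox{if }i_r=i_{r+1},\\
\tau_re(\ui)&\mbox{else.}
\end{cases}
$$
By \cite[Sec.~1.3]{KKK}, we have $\varphi_rx_m=x_{s_r(m)}\varphi_r$, and
$\varphi_r^2e(\ui)$ is $e(\ui)$ in the first case and $\tau_r^2e(\ui)$ in the
second. Moreover, writing $R(\alpha_l)=\bfk[t]$, there are $\bbD[t]$-linear
module homomorphisms
$$
\begin{array}{ll}
\Phi\colon\bfk[t]\circ\wt Z\to\wt Z\circ\bfk[t],&
1\otimes v\mapsto\varphi_1\cdots\varphi_n(v\otimes1),\\
\Psi\colon\wt Z\circ\bfk[t]\to\bfk[t]\circ\wt Z,&
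v\otimes1\mapsto\varphi_n\cdots\varphi_1(1\otimes v).
\end{array}
$$
The composition $\Psi\Phi$ is the multiplication by $G$. Expanding the
$\varphi_r$ we get
$$
\Phi(1\otimes v)=\pm P(t)\,\tau_1\cdots\tau_n(v\otimes1)
+\sum_{r=2}^{n+1}\tau_r\cdots\tau_n\,v_r,
$$
where $v_r\in\wt Z\otimes\bfk[t]$ involves only words that begin with $l$. By
Lemma \ref{lem-chi}, the element $\chi^*(x_1)$ kills the sum over $r$. On the
left hand side $x_1$ acts as $t$. Hence
$$
\chi^*(t)\,\Phi(1\otimes v)
=\pm P(t)\,\chi^*(x_1)\,\tau_1\cdots\tau_n(v\otimes1).
$$
So the image of $\chi^*\Phi$ is divisible by $P$. By reversal, the same is true
for $\chi\Psi$. Both induced modules are free over $\bbD[t]$, and the claim
follows.

The degree of $\chi\chi^*G$ is
$f+a+2\beta_l-\langle h_l,\beta\rangle=2(\beta_l+f)$, which is the degree of
$P^2$. Thus $P^2\in\bfk^\times\chi\chi^*G$. Substituting (\ref{eq-P}) and
cancelling the monic polynomial $\chi\chi^*$, we get $(c)$.
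\end{proof}

\subsection{Semistable modules}

Let $\theta\in\Hom(Q,\bbR)$. A simple $R(\beta)$-module $Y$ is
\emph{$\theta$-semistable} if $\theta(\beta)=0$ and $\theta\geqslant0$ on
$\Sigma(Y)$. In this case $\theta(\alpha_l)<0$ implies $\varepsilon_l(Y)=0$, and
$\theta(\alpha_l)>0$ implies $\varepsilon_l^*(Y)=0$. The reversal of $Y$ is
$(-\theta)$-semistable.

\begin{lem}\label{lem-ss}
If $Y$ is $\theta$-semistable and $\theta(\alpha_l)<0$, then $T_lY$ is
$s_l\theta$-semistable.
\end{lem}
\begin{proof}
For $\gamma$ and $r$ as in Proposition \ref{prop-refl} $(b)$, we have
$\theta(s_l\gamma)\geqslant-r\theta(\alpha_l)\geqslant0$.
\end{proof}

Let $M$ be simple. By an \emph{edge} of $M$ we always mean an edge $[0,\gamma]$
of $\Pi(M)$ through the origin. The edges generate the cone spanned by
$\Sigma(M)$. For an edge $[0,\gamma]$ put
$$
U_\gamma=\{\theta;\ \theta(\gamma)=0\mbox{ and }\theta(\gamma')>0
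\mbox{ for all other edges }[0,\gamma']\}.
$$
This is a non-empty open subset of the hyperplane $\gamma^\perp$. Each simple
module $Y$ of weight $\gamma$ with $\Sigma(Y)\subset\Sigma(M)$ is
$\theta$-semistable for all $\theta\in U_\gamma$. An example is the right factor
of $M$ at $\gamma$.

\section{The type $F_4^{(1)}$}\label{sec-F4}

\subsection{The root system}

In this section $I=\{0,1,2,3,4\}$ and the Dynkin diagram is
$$
0-1-2\Rightarrow3-4.
$$
The roots $\alpha_3$, $\alpha_4$ have square length $2$, the other simple roots
have square length $4$. We take $\calQ_{32}(u,v)=u^2-v$ and
$\calQ_{i,i+1}(u,v)=u-v$ for $i=0,1,3$. Since the diagram is a tree, each other
choice reduces to this one by rescaling the generators. Such a rescaling
multiplies each $c_i$ by a nonzero scalar.

Consider the pairwise orthogonal short roots
$$
\xi_1=\alpha_3,\quad\xi_2=\xi_1+\alpha_2,\quad\xi_3=\xi_2+\alpha_1,\quad
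\xi_4=\xi_3+\alpha_0.
$$
The null root is $\delta=2\alpha_4+\xi_1+\xi_2+\xi_3+\xi_4$. The real roots are
$$
\pm\xi_b+m\delta,\qquad\pm\xi_a\pm\xi_b+m\delta,\qquad
\tfrac12\big(\pm\xi_1\pm\xi_2\pm\xi_3\pm\xi_4+(2m+1)\delta\big),
$$
where $a\ne b$ and $m\in\bbZ$. We call the roots of the first kind
\emph{axial}.

Assume that $\theta(\delta)>0$. Then $\theta$ is negative on only finitely many
positive roots. If $\theta(\alpha_l)<0$, this number drops by one when we pass
to $s_l\theta$. So a finite sequence of such steps makes $\theta$ dominant. By
Lemma \ref{lem-ss}, we can apply the same sequence of reflections to each
$\theta$-semistable module. We refer to this as \emph{making $\theta$ dominant}.

\subsection{Deformations of semistable modules}

\begin{lem}\label{lem-c}
In Proposition \ref{prop-refl} $(c)$ we have $c(\wt Y')=s_l(c(\wt Y))$, except
when $d\equiv2\bmod4$ and $l\leqslant2$. In the latter case
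$c(\wt Y')=c(\wt Y)$.
\end{lem}
\begin{proof}
If $d$ is odd, both sides vanish. So assume that $d$ is even. Up to sign, a
neighbour $j$ of $l$ contributes to $G_l(\wt Y;t)$ the following factor:
\begin{itemize}
\item $P_j(\wt Y;t)$ if the edge $\{l,j\}$ is simple,
\item $P_2(\wt Y;t^2)$ if $(l,j)=(3,2)$,
\item the polynomial $g$ with $g(t^2)=\pm P_3(\wt Y;t)P_3(\wt Y;-t)$ if
$(l,j)=(2,3)$.
\end{itemize}
In the last case $g(t)=t^{\beta_3}(1+(1+(-1)^{d/2})c_3\hbar t^{-d/4})$. Let
$c_l'$ be the coefficient of $h_l$ in $c(\wt Y')$. Comparing the coefficients of
$\hbar$ gives $c_l+c_l'=-\sum_{j\ne l}a_{jl}c_j$ outside the exceptional case.
This is the formula for $s_l$. In the exceptional case $c_l=c_l'=0$ for degree
reasons.
\end{proof}

\begin{prop}\label{prop-real}
Let $Y$ be simple of weight $\gamma\notin\bbQ\delta$. Assume that $Y$ is
$\theta$-semistable for all $\theta$ in a non-empty open subset of
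$\gamma^\perp$, and that it has a deformation of degree $d$ with
$c=c(\wt Y)\ne0$. Then $\gamma$ is a multiple of a positive real root $\beta$.
Moreover, the following holds.

$(a)$ If $4$ divides $d$, then $\beta^\vee\in\bfk c$ in $\bfk\otimes Q^\vee$.

$(b)$ If $c\in\bfk h_3$, then $\beta$ is axial.
\end{prop}
\begin{proof}
Note that $d$ is positive and even. Choose $\theta$ whose kernel in $Q$ is
$Q\cap\bbQ\gamma$. Up to reversal, we may assume $\theta(\delta)>0$. Make
$\theta$ dominant by reflections $s_{l_1},\dots,s_{l_N}$, in this order. The
weight of the resulting module is a sum of simple roots killed by the new form.
By the choice of $\theta$, it is a multiple of one simple root $\alpha_l$. So
$\gamma$ is a multiple of $\beta=s_{l_1}\cdots s_{l_N}(\alpha_l)$. The resulting
deformation has its central character in $\bfk h_l$. Now $(a)$ follows from
Lemma \ref{lem-c}.

For $(b)$, we first show that $\beta^\vee$ is a multiple of $h_3$ in
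$F\otimes Q^\vee$ for some field $F$. If $4$ divides $d$, we can take $F=\bfk$.
Suppose $d\equiv2\bmod4$. Then $l\in\{3,4\}$ because $c\ne0$. By Lemma
\ref{lem-c} we have $c\in\bfk^\times h$, where $h$ is obtained from the
expression $s_{l_1}\cdots s_{l_N}(h_l)$ by deleting all $s_0$, $s_1$, $s_2$. So
$\pm h$ is one of $h_3$, $h_4$, $h_3+h_4$, and the assumption gives $h=\pm h_3$.
The deleted reflections fix $h_3$ and $h_4$ modulo $2Q^\vee$. Hence
$\beta^\vee\equiv h_3$ modulo $2Q^\vee$, and we can take $F=\mathbb F_2$.

It follows that $\langle\beta^\vee,\xi_b\rangle$ vanishes in $F$ for $b=2,3,4$.
But a real root that is not axial satisfies
$\langle\beta^\vee,\xi_b\rangle=\pm1$ for at least two values of $b$.
\end{proof}

\subsection{Two obstructions to semistability}

\begin{lem}\label{lem-cut}
Let $\beta=\gamma_++\gamma_-$ be a root, where $\gamma_\pm$ are linearly
independent positive roots. Assume that $\theta(\delta)\ne0$ and that the kernel
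of $\theta$ in $Q$ is $Q\cap(\bbQ\gamma_++\bbQ\gamma_-)$. Then no simple module
of weight $m\beta$, $m>0$, is semistable for all forms in a neighbourhood of
$\theta$ in $\beta^\perp$.
\end{lem}
\begin{proof}
Suppose that $Y$ is such a module. Up to reversal, $\theta(\delta)>0$. Make
$\theta$ dominant. Each step is defined by a strict inequality, so it is also
valid for the forms close to $\theta$. The roots $\gamma_\pm$ stay positive,
because we never reflect in a root killed by the form. So we may assume that
$\theta$ is dominant.

Now $\theta$ kills exactly two simple roots $\alpha_i$, $\alpha_j$. The root
$\beta$ is not simple, so it involves both. Hence $\beta^\perp$ contains forms
arbitrarily close to $\theta$ that are negative on $\alpha_i$, and others that
are negative on $\alpha_j$. This gives $\varepsilon_i(Y)=\varepsilon_j(Y)=0$,
although each word of $Y$ ends with $i$ or $j$.
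\end{proof}

The real roots cut $\delta^\perp$ into Weyl chambers of type $F_4$. Each chamber
has four walls, hence four neighbours.

\begin{lem}\label{lem-imag}
No simple module of weight $m\delta$, $m>0$, is semistable on a chamber
$C\subset\delta^\perp$ and on all four of its neighbours.
\end{lem}
\begin{proof}
Suppose that $Y$ is such a module. We use induction on the distance from $C$ to
the chamber $C_0$ on which $\alpha_1,\dots,\alpha_4$ are positive. The root
$\alpha_0$ is negative on $C_0$, and $\alpha_l$ is negative on the neighbour
$s_lC_0$ for $l\geqslant1$. So $C=C_0$ would give $\varepsilon_l(Y)=0$ for all
$l$, which is impossible.

If $C\ne C_0$, take $l\geqslant1$ such that $\alpha_l$ is negative on $C$. It is
enough to show that $T_lY$ is semistable on $s_lC$ and on its neighbours. If
$\alpha_l^\perp$ is not a wall of $C$, then $\alpha_l$ is negative on all five
chambers and Lemma \ref{lem-ss} applies. If it is a wall, this lemma covers
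$s_lC$ and its three neighbours different from $C$. In this case $Y$ is
semistable on $s_lC$, so $\varepsilon_l^*(Y)=0$. Then $T_lY=Y$ by Proposition
\ref{prop-refl} $(a)$, and this module is semistable on $C$ as well.
\end{proof}

\subsection{Polytopes with axial edges}

\begin{prop}\label{prop-axial}
Let $M$ be a simple module such that each edge of $M$ is parallel to $\delta$ or
to an axial root. Then $\alpha_4$ does not occur in the weight of $M$.
\end{prop}
\begin{proof}
The weight of $M$ lies in the cone generated by the edges. So it is enough to
show that each edge is parallel to one of $\xi_1,\dots,\xi_4$.

First, suppose that an edge $[0,\gamma]$ is parallel to
$\beta=\pm\xi_a+m\delta$ with $m\geqslant1$. Let $b_1$, $b_2$, $b_3$ be the
indices different from $a$. Choose $\theta\in U_\gamma$ with
$\theta(\delta)=\pm1$. Each inequality defining $U_\gamma$ involves only
$\theta(\delta)$ and at most one of the $\theta(\xi_b)$. So, keeping
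$\theta(\delta)$ and $\theta(\xi_a)$ fixed, we can vary the numbers
$y_s=\theta(\xi_{b_s})$ independently in some non-empty open intervals $J_s$.
The conditions on $y_s$ have the form
$$
y_s>-m'\theta(\delta)\mbox{ with }m'\geqslant0,\qquad\mbox{or}\qquad
y_s<m'\theta(\delta)\mbox{ with }m'\geqslant1.
$$
Thus $J_s\supset(0,1)$ if $\theta(\delta)=1$. If $\theta(\delta)=-1$, the two
kinds of conditions are incompatible, so $J_s$ is unbounded.

Take $r\in\{0,1\}$ such that $m+r$ is odd. We can choose $y_s\in J_s$ and signs
in such a way that $\theta$ kills
$$
\eta=\pm\xi_{b_1}\pm\xi_{b_2}\pm\xi_{b_3}+r\delta.
$$
Indeed, for $\theta(\delta)=1$ the point $(\frac12,\frac14,\frac14)$ works for
both values of $r$. For $\theta(\delta)=-1$ take $|y_2|$, $|y_3|$ large and
$|y_1|=|y_2|+|y_3|+r$. The integers $m\pm r$ are odd and positive, so
$\gamma_\pm=(\beta\pm\eta)/2$ are positive roots. Their sum is $\beta$ and
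$\theta$ kills both. Move $\theta$ slightly inside
$\gamma_+^\perp\cap\gamma_-^\perp$ to make it generic there. It stays in the
open set $U_\gamma$. Then the right factor of $M$ at $\gamma$ contradicts Lemma
\ref{lem-cut}.

Now, suppose that an edge $[0,\gamma]$ is parallel to $\delta$. By the first
part, the other edges are parallel to some of the $\xi_b$. Use the coordinates
$z_b=\theta(\xi_b)$ on $\delta^\perp$. Then $U_\gamma$ contains the orthant
$z_1,\dots,z_4>0$. Consider the chamber $C$ given by
$$
z_1>z_2,\qquad z_2>z_3,\qquad z_3+z_4>z_1+z_2,\qquad z_1+z_2+z_3>z_4.
$$
These four inequalities come from a simple system of type $F_4$. The chamber
contains $(5,4,3,7)$, so it lies in the orthant. None of its walls is a
coordinate hyperplane, so its neighbours lie in the orthant too. Then the right
factor of $M$ at $\gamma$ contradicts Lemma \ref{lem-imag}.
\end{proof}

\section{The classification}\label{sec-class}

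\subsection{A construction of self-extensions}

We return to an arbitrary Cartan matrix. The \emph{commutation class} of a word
is the set of words obtained from it by repeatedly exchanging consecutive
letters $i$, $j$ with $a_{ij}=0$. The following construction deforms a variant
of the homogeneous modules of \cite{KR}.

\begin{lem}\label{lem-word}
Let $\mathcal W$ be a commutation class of words of length $n\geqslant2$. Assume
that each word in $\mathcal W$ satisfies the following conditions.
\begin{itemize}
\item Its first letter is in the support of $\Lambda$, and it ends with a pair
$(j,i)$ such that $a_{ij}\leqslant-2$.
\item No two consecutive letters are equal.
\item If three consecutive letters have the form $(i,j,i)$, then
$a_{ij}\leqslant-2$. If they are the last three letters, then
$a_{ij}\leqslant-3$.
\end{itemize}
Then $R^\Lambda$ has a non-split self-extension.
\end{lem}
\begin{proof}
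Let $\wt L$ be the free $\bbD$-module with basis $v_\ui$, $\ui\in\mathcal W$,
where $e(\ui)v_\ui=v_\ui$. Let $x_n$ act by $\hbar$ and the other $x_r$ by zero.
Put $\tau_rv_\ui=v_{s_r\ui}$ if $a_{i_ri_{r+1}}=0$, and $\tau_rv_\ui=0$
otherwise. In particular $\tau_{n-1}=0$.

Only the quadratic and braid relations need a comment. For adjacent vertices
$j=i_r$, $i=i_{r+1}$, the right hand side of the quadratic relation is a
multiple of $x_{r+1}^{-a_{ij}}$. For a triple
$(i_r,i_{r+1},i_{r+2})=(i,j,i)$, the right hand side of the braid relation is a
multiple of $x_{r+2}^{-a_{ij}-1}$. Both vanish by assumption, and so do the left
hand sides. For other triples, the two triple products of $\tau$'s agree if the
three letters are pairwise orthogonal, and both vanish otherwise.

So $\wt L$ is an $R^\Lambda$-module. The module $\wt L/\hbar\wt L$ is simple,
because its word spaces are one-dimensional and the $\tau_r$ connect them. The
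extension does not split, because $x_n\ne0$ on $\wt L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main} $(a)$}

Assume that $R^\Lambda$ has no self-extensions. Since
$R^\Lambda(\alpha_i)=\bfk[x]/(x^{\langle h_i,\Lambda\rangle})$, the weight
$\Lambda$ is multiplicity free.

Call a \emph{route} a path $(l_1,\dots,l_s)$ in the Dynkin diagram that has
distinct vertices and starts in the support of $\Lambda$. Each initial segment
of a route is alone in its commutation class. So Lemma \ref{lem-word} gives
$a_{l_{t+1}l_t}=-1$ for all $t$. In particular, the lengths of the simple roots
weakly increase along a route.

Let $I_0$ be the set of vertices whose simple roots have minimal length. The
diagram is connected, so the support of $\Lambda$ lies in $I_0$. A route that
ends in $I_0$ stays in $I_0$. Each edge is the last edge of some route, so the
edges inside $I_0$ are simple.

Let $J$ be a component of $I\setminus I_0$. Suppose that it is adjacent to two
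vertices of $I_0$. Take a shortest route to this pair and continue it through
$J$ to the other vertex. The last step decreases the length, a contradiction.
So $J$ is adjacent to a unique vertex $i\in I_0$. Fix a route $\mathbf p$ ending
at $i$ and a neighbour $j_1\in J$ of $i$. We have $a_{j_1i}=-1$ and
$a_{ij_1}\leqslant-2$.

Each word below has a commutation class with at most two elements, and it
satisfies the conditions of Lemma \ref{lem-word}.
\begin{itemize}
\item If $i$ has a second neighbour $j'\notin I_0$, take
$(\mathbf p,j_1,j',i)$.
\item If $a_{ij_1}\leqslant-3$, take $(\mathbf p,j_1,i)$.
\end{itemize}
So neither case occurs. Now walk along $j_1,j_2,\dots$ as long as the current
vertex has exactly one neighbour besides the preceding one, joined to it by a
simple edge. Let $j_r$ be the vertex at which we stop.
\begin{itemize}
\item If $j_r$ has two further neighbours $a$, $b$, take
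$(\mathbf p,j_1,\dots,j_r,a,b,j_r,\dots,j_1,i)$.
\item If $j_r$ has exactly one further neighbour $a$, then $a_{aj_r}=-1$ and
$a_{j_ra}\leqslant-2$. Take $(\mathbf p,j_1,\dots,j_r,a,j_r,\dots,j_1,i)$.
\end{itemize}
These cases do not occur either. Thus $J=\{j_1,\dots,j_r\}$ is a tail, and it is
the only one at $i$. The pair $(A,\Lambda)$ is admissible. \qed

\subsection{Proof of Theorem \ref{thm-main} $(b)$}

Normalize the form so that the simple roots have square length $2$ on $I_0$ and
$4$ on the tails. Suppose that there is a simple $R^\Lambda(\beta)$-module $L$
with a non-trivial deformation $\wt L$ that is an $R^\Lambda(\beta)$-module.
Choose $\beta$ of minimal height. Clearly $\beta\ne0$. Let $d$ be the degree of
$\wt L$ and put $c=c(\wt L)$.

By minimality and Lemma \ref{lem-res}, the following holds at each vertex
$\gamma\ne0$ of $\Pi(L)$:
\begin{equation}\label{eq-min}
\wt L_1\mbox{ is trivial},\qquad\wt L_2\mbox{ is non-trivial},\qquad
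c(\wt L_2)=c.
\end{equation}
Take $i$ with $\varepsilon_i(L)>0$ and apply this to the vertex
$\varepsilon_i(L)\alpha_i$. We get $c\in\bfk^\times h_i$. In particular $i$ is
unique, so all words of $L$ end with $i$. Let $B\subset I$ consist of $i$ and of
the tail at $i$, if there is one. Thus $B=\{i\}$ when $i\notin I_0$.

First, assume that $\beta\in Q_B^+$. The algebra $R^\Lambda(\beta)$ depends only
on the subdiagram $B$, which has type $A_1$ or $B_m$. Since it is nonzero,
$\Lambda$ restricts to the fundamental weight at $i$, which is minuscule. By
Proposition \ref{prop-KK}, we have $\varepsilon_i(L)=1$ and the simple module
$L_1=E_iL$ has $h_i$-weight $1$. So $F_iL_1$ is simple by Lemma
\ref{lem-string}. The module $\wt L$ is generated by $E_i\wt L$, which is
$L_1\oplus L_1$ by (\ref{eq-min}). Hence $\wt L$ is a quotient of the semisimple
module $F_iL_1\oplus F_iL_1$. This is a contradiction.

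Now, assume that $\beta\notin Q_B^+$. Take a word of $L$ and let $j$ be its last
letter outside $B$. If $a_{ij}=0$, then $j$ is orthogonal to all of $B$. We
could then move it to the end of the word by invertible operators $\tau_r$,
which is impossible. So $j$ is adjacent to $i$. Put $K=B\cup\{j\}$ and let $M$
be the module of Lemma \ref{lem-K}. By the choice of $j$, the root $\alpha_j$
occurs in an element of $\Sigma(M)$, hence in the weight of $M$.

We identify $K$ with a subdiagram of $F_4^{(1)}$ as follows.
\begin{itemize}
\item If $i\in I_0$, then $j\in I_0$. So $A$ is not of type $B_n$, and the tail
at $i$ has at most three vertices. Send $j$, $i$ to $4$, $3$, and the tail to an
initial part of $(2,1,0)$.
\item If $i\notin I_0$, send $i$ to $2$. Send $j$ to $3$ if $j\in I_0$, and to
$1$ otherwise.
\end{itemize}
After rescaling the generators, we can regard all modules with weight in
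$Q_K^+$ as modules over the algebras of Section \ref{sec-F4}.

Let $[0,\gamma]$ be an edge of $M$ that is not parallel to $\delta$. Then
$\gamma$ is a vertex of $\Pi(L)$. The right factor $L_2$ of $L$ at $\gamma$
satisfies $\Sigma(L_2)\subset\Sigma(L)\cap Q_K^+=\Sigma(M)$. So it is semistable
on $U_\gamma$. By (\ref{eq-min}) it has a deformation with central character in
$\bfk^\times h_i$. Thus Proposition \ref{prop-real} applies to each such edge.

If $i\in I_0$, part $(b)$ of that proposition shows that all these edges are
parallel to axial roots. By Proposition \ref{prop-axial}, the root
$\alpha_j=\alpha_4$ does not occur in the weight of $M$. This is a
contradiction.

If $i\notin I_0$, then $4$ divides $d$ because $c_i\ne0$. Some edge of $M$
involves $\alpha_j$. It is parallel to a positive root $\beta'\ne\alpha_i$ of
the rank two system $K$, and $\beta'^\vee\in\bfk h_i$ by Proposition
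\ref{prop-real} $(a)$. But $\beta'^\vee$ is one of $h_j$, $h_i+h_j$, $2h_i+h_j$,
and none of them lies in $\bfk h_i$. This completes the proof. \qed

\section{Hecke algebras of type $G(pm,p,n)$}\label{sec-hecke}

\subsection{Twisted extensions}

Keep the assumptions of Theorem \ref{thm-hecke}. Put
$$
I=\{\zeta^aq^bv_s;\ a,b\in\bbZ,\ |b|\leqslant n,\ 1\leqslant s\leqslant m\}
\subset\bfk^\times
$$
and join $i,j\in I$ by an edge if $j=q^{\pm1}i$. All edges are simple because
$q^2\ne1$. Let $\Lambda$ be the multiplicity free weight whose support consists
of the $pm$ distinct elements $\zeta^av_s$.

By \cite{BK}, \cite{Rou} (see also \cite{Ros}), for each $n'\leqslant n$ the
algebra $H_{n'}$ is isomorphic to the sum of the algebras $R^\Lambda(\beta)$ with
$\beta$ of height $n'$. These isomorphisms are compatible with the maps
$H_{n'-1}\to H_{n'}$. The idempotent $e(\ui)$ is the projector onto the
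generalized eigenspace where the Jucys--Murphy elements have eigenvalues $\ui$.
The automorphism $\sigma$ multiplies these elements by $\zeta$. So twisting a
module by a power of $\sigma$ multiplies all letters in its words by a fixed
power of $\zeta$, and it commutes with restriction.

\begin{prop}\label{prop-twist}
Let $\rho$ be a power of $\sigma$. For each simple $H_n$-module $L$ we have
$\Ext^1_{H_n}(L,L^\rho)=0$.
\end{prop}
\begin{proof}
We use induction on $n$. If $L^\rho\simeq L$, the statement follows from Theorem
\ref{thm-main} $(b)$. So assume that $L^\rho\not\simeq L$, and consider an
extension
$$
0\to L^\rho\to X\to L\to0.
$$
We may assume that both simple modules have the same weight.

Let $K\subset I$ be a $\langle\zeta\rangle$-orbit that contains the last letter
of some word of $L$. Since $q^p\ne1$, the vertices of $K$ are pairwise
orthogonal. Hence, for $\gamma\in Q_K^+$, the algebra $R(\gamma)$ is Morita
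equivalent to $\bigotimes_{i\in K}R(\gamma_i\alpha_i)$ and has a unique simple
module. Set $\gamma=\gamma_K(L)$ and $\gamma'=\gamma_K(L^\rho)$, see Lemma
\ref{lem-K}. These weights have the same positive height. Let $L_1$, $N$ be the
factors of $L$ at $\gamma$.

Suppose that $\gamma\ne\gamma'$. By Lemma \ref{lem-K}, we have
$\gamma\notin\Sigma(L^\rho)$ and $\gamma'\notin\Sigma(L_1\circ N)$. So
$\Res_\gamma X=L_1\boxtimes N$. The submodule that it generates is a quotient of
$L_1\circ N$, hence does not contain $L^\rho$. It is a complement to $L^\rho$.

Suppose that $\gamma=\gamma'$. Then $\Res_\gamma L^\rho=L_1^\rho\boxtimes N$.
We have $L_1^\rho\not\simeq L_1$ by Lemma \ref{lem-vertex}. By the K\"unneth
formula and the induction hypothesis, $\Res_\gamma X$ splits. Its summand
$L_1\boxtimes N$ generates a quotient $X'$ of $L_1\circ N$, and
$\Res_\gamma X'=L_1\boxtimes N$. Again, $X'$ is a complement to $L^\rho$.
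\end{proof}

\subsection{Proof of Theorem \ref{thm-hecke}}

We have $H_n=\bigoplus_{a=0}^{p-1}T_0^aH_n^\sigma$, and the invertible element
$T_0$ normalizes $H_n^\sigma$. By Clifford theory, each simple
$H_n^\sigma$-module $D$ is a direct summand of the restriction of a simple
$H_n$-module $L$. Moreover,
$H_n\otimes_{H_n^\sigma}L\simeq\bigoplus_aL^{\sigma^a}$. So
$\Ext^1_{H_n^\sigma}(D,D)$ is a direct summand of
$$
\Ext^1_{H_n^\sigma}(L,L)\simeq
\bigoplus_{a=0}^{p-1}\Ext^1_{H_n}(L^{\sigma^a},L).
$$
This is zero by Proposition \ref{prop-twist}. The algebra of type $D_n$ is the
case $p=2$, $m=1$, $v_1=1$. \qed

\end{document}
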